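\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{}[theorem]

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\bsep}{\beta_{\mathrm{sep}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\numberwithin{equation}{section}

\begin{document}
\title[Long separating atoms]{On the inverse problem for the separating Noether number of finite abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
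Let $G$ be a finite abelian group of rank $r\ge2$. The separating Noether number $\bsep(G)$ is the maximal length of a separating atom over a set of at most $r+1$ elements of $G$, and its value was recently found by Huang. We characterize, for every such $G$, the atoms and the modules that attain this value. For even $r$ we also determine all values of $\bsep(G,V)$ in a range below the maximum. For $r=2$ we list the extremal atoms explicitly, and unless $G\cong C_n^2$ with $n$ even or $n=9$ we do so with no restriction on the support. In higher rank the answer can depend on class numbers of cyclotomic fields.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Separating invariants and zero-sum sequences}
Let $G$ be a finite group and $V$ a finite dimensional $\C G$-module. A set of polynomial invariants is \emph{separating} if any two different orbits are told apart by one of its members. Write $\bsep(G,V)$ for the least $d$ such that the invariants of degree at most $d$ form a separating set. The supremum $\bsep(G)$ of these numbers over all $V$ is the \emph{separating Noether number} of Kohls and Kraft \cite{KK}.

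Now let $G=C_{n_1}\oplus\ldots\oplus C_{n_r}$ with $1<n_1\mid\ldots\mid n_r$ and $r\ge 2$, and identify $G$ with its character group. For $G_0=\{g_1,\ldots,g_k\}\subseteq G$, a zero-sum sequence $A=\prod g_i^{x_i}$ is given by its exponent vector $x$ in the lattice
\[
L=L(G_0)=\{y\in\Z^k\colon y_1g_1+\ldots+y_kg_k=0\}.
\]
It is a \emph{separating atom over $G_0$} if $x$ is not an integer combination of exponent vectors of shorter zero-sum sequences over $G_0$. When $G_0$ is not mentioned, it is the support of $A$. Domokos \cite{Do} showed that $\bsep(G,V)$ is the largest length of a separating atom over a set of at most $r+1$ weights of $V$.

Put $s=\lfloor\frac{r+1}2\rfloor$ and $T=n_{s+1}+\ldots+n_r$, and let $p_1$ be the least prime divisor of $n_1$. Then
\begin{equation}\label{formula}
\bsep(G)=\begin{cases}T+n_s&\text{if $r$ is odd},\\ T+n_s/p_1&\text{if $r$ is even}.\end{cases}
\end{equation}
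Schefler proved the lower bound, and equality for $r=2$ and for $G=C_n^r$ \cite{Sc1,Sc2}. Schefler, Zhao and Zhong settled $p$-groups and the ranks $3$ and $5$ in \cite{SZZ1}, and rank $4$ in \cite[Theorem 1.1]{SZZ2}. The general case is due to Huang \cite{Hu}. This leaves two questions.

\begin{question}\label{q1}
Which values near $\bsep(G)$ does $\bsep(G,V)$ take?
\end{question}
\begin{question}\label{q2}
Which separating atoms, and which modules, attain $\bsep(G)$?
\end{question}

Question \ref{q2} is the inverse problem, for which some necessary conditions are known when $|G_0|\le r+1$. The support has exactly $r+1$ elements, as conjectured in \cite{SZZ2} and proved in \cite{Hu}. The orders of these elements are known if $n_s=n_r$ \cite{Sc1,Sc2} or $r=2$ \cite[Theorem 1.2]{SZZ2}.

\subsection{Main results}
Our first theorem refines \eqref{formula}.

\begin{theorem}\label{thm:values}
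Let $G=C_{n_1}\oplus\ldots\oplus C_{n_r}$ with $1<n_1\mid\ldots\mid n_r$ and $r\ge2$.
\begin{enumerate}
\item If $r$ is even, then the values of $\bsep(G,V)$ that exceed $T$ are precisely the numbers $T+n_s/v$ with $v\mid n_s$ and $\gcd(v,n_1)>1$.
\item If $r$ is odd, then every value of $\bsep(G,V)$ that exceeds $T+n_s/2$ has the form $T+n_s/2+n_s/(2u)$ with $u\mid n_s$.
\end{enumerate}
\end{theorem}

To answer Question \ref{q2} we need some notation. Put $n=n_s$ and write
\[
nG\cong C_{m_1}\oplus\ldots\oplus C_{m_t},\qquad 1<m_1\mid\ldots\mid m_t,\quad t\ge0.
\]
A tuple $(a_1,\ldots,a_t)$ is a \emph{near-basis} of $nG$ if there is a basis $(e_1,\ldots,e_t)$ with $\ord(e_j)=m_j$ such that, for each $j$, either $a_j=e_j$ or $a_j=e_j+a_i$ for some $i>j$. Define $\xi_i\in\Hom(L,\Q/\Z)$ by $\xi_i(y)=y_i/n+\Z$, and put
\[
X=\langle\xi_1,\ldots,\xi_k\rangle,\qquad \xi=\xi_1+\ldots+\xi_k.
\]

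\begin{definition}\label{def:std}
Let $Z\ne\{0\}$ be a cyclic $p$-subgroup of a finite abelian group $X$. A sequence over $X$ is \emph{$Z$-standard} if it can be built from the empty sequence by steps of the following kinds.
\begin{itemize}
\item[(S1)] Adjoin two terms $\eta$ and $-\eta$, where $Z\subseteq\langle\eta\rangle$.
\item[(S2)] Choose $\eta_0$ of order prime to $p$. Adjoin all elements $\eta+\zeta$, where $\eta$ lies in the set $\{\eta_0,p\eta_0,p^2\eta_0,\ldots\}$ and $\zeta$ generates $Z$.
\item[(S3)] Replace $|Z|/p$ terms that form a coset $p\eta+pZ$ by the $|Z|$ elements of $\eta+Z$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:inverse}
Let $G$ be as above, let $G_0=\{g_1,\ldots,g_k\}\subseteq G$ with $k\le r+1$, and let $A=\prod g_i^{x_i}$ be a zero-sum sequence of length $\bsep(G)$. Then $A$ is a separating atom over $G_0$ if and only if $k=r+1$ and $X$ has a cyclic subgroup $Z$ of prime power order $q\nmid\gcd(x_1,\ldots,x_k)$ such that the following hold.
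\begin{itemize}
\item[(a)] The set $\{ng_1,\ldots,ng_k\}\setminus\{0\}$ consists of the elements of a near-basis $(a_1,\ldots,a_t)$ of $nG$.
\item[(b)] If $r$ is odd, the sequence $\xi_1\cdot\ldots\cdot\xi_k$ is $Z$-standard. If $r$ is even, $Z=\langle\xi\rangle$ has order $p_1$ and $\xi_1\cdot\ldots\cdot\xi_k\cdot(-\xi)$ is $Z$-standard.
\item[(c)] $\sum_{i=1}^k\lfloor y_i/n\rfloor\,ng_i=\sum_{j=1}^t(m_j-1)a_j$ for every $y\in L\setminus q\Z^k$.
\end{itemize}
Moreover, $\bsep(G,V)=\bsep(G)$ if and only if some set of $r+1$ weights of $V$ satisfies {\rm(a)--(c)} for some $Z$.
\end{theorem}

If $n_s=n_r$, for instance if $G=C_n^r$, then (a) and (c) are void and the description is fully explicit. If $m_1>\max\{2,r+1-2t\}$, then Proposition \ref{rigid} reduces (c) to linear conditions. For smaller $m_1$ we do not list the solutions of (c). Such a list would have to involve class numbers, as Proposition \ref{class} shows.

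In rank two the theorem yields the characterization asked for in \cite{SZZ2}. Let $r=2$ and $h=n_1/p_1$. We say that a sequence has \emph{coset type} if it equals
\[
\prod_{i=1}^{h}(e_1+b_ihe_1)\prod_{i=1}^{n_2}(e_2+c_ihe_1),\qquad\sum c_i\equiv-1-\sum b_i\not\equiv0\pmod{p_1},
\]
for some integers $b_i,c_i$ and some basis $(e_1,e_2)$ of $G$ with $\ord(e_i)=n_i$.

\begin{theorem}\label{thm:two}
Let $G=C_{n_1}\oplus C_{n_2}$ with $1<n_1\mid n_2$.
\begin{enumerate}
\item Every sequence of coset type is a separating atom of length $\bsep(G)$.
\item A sequence $A$ with $|\supp(A)|\le3$ is a separating atom of length $\bsep(G)$ if and only if it has coset type, or $G=\langle g_1,g_2,g_3\rangle\cong C_n^2$ and $A=g_1^{x_1}g_2^{x_2}g_3^{x_3}$, where $\sum w_ig_i=0$, the $x_i$ are the least residues of $lw_i$ modulo $n$ for some $l\equiv1\pmod{p_1}$, and one of the following holds:
\begin{itemize}
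\item $4\mid n$, $n\ge8$ and $w=(1,\,1+n/2,\,-2)$;
\item $n=9$ and $w=(1,4,7)$;
\item $n=14$ and $w=(1,9,11)$.
\end{itemize}
\item Unless $G\cong C_n^2$ with $n$ even or $n=9$, every separating atom of length $\bsep(G)$ has coset type, whatever the size of its support.
\end{enumerate}
\end{theorem}

Several ideas in the proofs are borrowed. Comparing a relation with its negative modulo $n_s$ goes back to \cite{Sc2,SZZ1,SZZ2}. Huang \cite{Hu} introduced the diameter bound of Klopsch and Lev \cite{KL} into this argument, and we use its equality case as well. The use of Bernoulli functions in Section \ref{sec:std} follows Morrison and Stevens \cite{MS}; see \cite{Ce} for non-cyclic groups. Step (S3) is modelled on the standard Hodge cycles on Fermat varieties \cite{Ao}. The three vectors $w$ above also occur as exceptions in the classification of canonical cyclic quotient singularities of dimension three \cite{Mo,II}.

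\section{Preliminaries}

\subsection{Sequences and relations}
For integers $a,b$ we write $[a,b]=\{x\in\Z\colon a\le x\le b\}$. The fractional part of an element $\alpha$ of $\Q$ or $\Q/\Z$ is $\{\alpha\}\in[0,1)$. Sequences are finite, unordered and written multiplicatively. A sequence $S$ has length $|S|$, sum $\sigma(S)$ and support $\supp(S)$.

The standard basis of $\Z^k$ is $(\eps_1,\ldots,\eps_k)$, and $|y|=\sum y_i$. We call the elements of $L$ \emph{relations}, and we identify zero-sum sequences over $G_0$ with nonnegative relations. Let $L_d$ be the subgroup generated by the nonnegative relations of length at most $d$. Thus a nonnegative relation $x$ is a separating atom exactly when $x\notin L_{|x|-1}$. In that case it is a minimal zero-sum sequence.

\subsection{Two known results}
Let $H\cong C_{m_1}\oplus\ldots\oplus C_{m_t}$ with $1<m_1\mid\ldots\mid m_t$, and put $\mathsf D^*(H)=1+\sum(m_j-1)$. Let $H_0\subseteq H$.

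\begin{lemma}[{\cite[Theorem 2.1, Corollary 2.6, Proposition 3.9]{Do}}]\label{domokos}\
\begin{enumerate}
\item $L(H_0)$ is generated by its subgroups $L(H_1)$ with $H_1\subseteq H_0$ and $|H_1|\le t+1$.
\item $L(H_0)$ is generated by nonnegative relations of length at most $\mathsf D^*(H)$.
\item $\bsep(H,V)$ is the largest length of a separating atom over a set of at most $t+1$ weights of $V$.
\end{enumerate}
\end{lemma}

Repeated elements do no harm in parts 2 and 3. Indeed, if $g_i=g_j$, then $\eps_i-\eps_j$ is a difference of two nonnegative relations of length $\ord(g_i)$, and $g_i^{\ord(g_i)}$ is a separating atom.

For $g\in\langle H_0\rangle$ let $\|g\|$ be the least length of a sequence over $H_0$ with sum $g$.

\begin{lemma}[{\cite[Theorems 2.1 and 2.2]{KL}}]\label{kl}
We have $\|g\|\le\mathsf D^*(H)-1$. Equality holds if and only if $H_0\setminus\{0\}$ consists of the elements of a near-basis $(a_1,\ldots,a_t)$ of $H$ and $g=\sum(m_j-1)a_j$.
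\end{lemma}

The cited theorems concern generating sets. They give the lemma because $\mathsf D^*$ is strictly smaller on proper subgroups.

A near-basis satisfies, for each $j$, a relation $m_j\eps_j$ or $m_j(\eps_j-\eps_i)$ with $i>j$. These relations generate a lattice $\Lambda$ of index $|H|$, which is therefore the full relation lattice of $(a_1,\ldots,a_t)$. In particular
\begin{equation}\label{Lambda}
\Lambda\subseteq m_1\Z^t .
\end{equation}

\section{Standard sequences}\label{sec:std}

In this section $Y$ is a finite abelian group, $X=\Hom(Y,\Q/\Z)$, and $Z\subseteq X$ is cyclic of order $q>1$, a power of the prime $p$. Let $M\subseteq Y$ be the annihilator of $Z$. Then $X/Z$ is the character group of $M$. We call $\eta\in X$ \emph{admissible} if $Z\subseteq\langle\eta\rangle$. Equivalently, $\eta$ has no zero on $Y\setminus M$.

\begin{proposition}\label{std}
A sequence $\eta_1\cdot\ldots\cdot\eta_\ell$ over $X$ is $Z$-standard if and only if all its terms are admissible and
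\[
\{\eta_1(y)\}+\ldots+\{\eta_\ell(y)\}=\ell/2\qquad\text{for all }y\in Y\setminus M.
\]
\end{proposition}

Put $B(\alpha)=\{\alpha\}-\frac12$ for $\alpha\notin\Z$ and $B(\alpha)=0$ for $\alpha\in\Z$, and let $B_\eta(y)=B(\eta(y))$. The function $B$ is odd, and $\sum_{j=0}^{f-1}B(\alpha+j/f)=B(f\alpha)$. The next lemma is classical (compare \cite{MS,Ce}).

\begin{lemma}\label{indep}
If $\nu\colon X\to\mathbb R$ is odd and $\sum_\eta\nu(\eta)B_\eta=0$, then $\nu=0$.
\end{lemma}
\begin{proof}
If $\eta$ has order $f$, then $B_\eta=\frac{i}{2f}\sum_{a=1}^{f-1}\cot(\pi a/f)\,e^{2\pi ia\eta}$. Suppose that $\nu\ne0$, and choose $\eta_0$ of maximal order $f$ with $\nu(\eta_0)\ne0$. For a unit $b$ modulo $f$, only generators of $\langle\eta_0\rangle$ contribute to the coefficient of $e^{2\pi ib\eta_0}$. Hence
\[
\sum_{a\in(\Z/f\Z)^\times}\nu(a^{-1}b\eta_0)\cot(\pi a/f)=0 .
\]
Every odd Dirichlet character $\chi$ modulo $f$ satisfies $\sum_a\chi(a)\cot(\pi a/f)=\frac{2f}\pi L(1,\chi)\neq0$. So the odd function $a\mapsto\nu(a\eta_0)$ is orthogonal to all odd characters. It therefore vanishes, a contradiction.
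\end{proof}

\begin{proof}[Proof of Proposition \ref{std}]
Call a sequence \emph{balanced} if its terms $\eta_i$ are admissible and $\sum B_{\eta_i}$ vanishes outside $M$. We have to show that the balanced sequences are exactly the $Z$-standard ones. For a coset $\theta=\eta+Z$ put
\[
D_\theta=\sum_{\zeta\in Z}B_{\eta+\zeta}-\sum_{\zeta\in pZ}B_{p\eta+\zeta}.
\]
If $y$ has order $q'>1$ modulo $M$, then both sums take the value $\frac q{q'}B(q'\eta(y))$ at $y$. Hence $D_\theta$ vanishes outside $M$. On $M$ it equals $qB_\theta-\frac qpB_{p\theta}$.

The terms adjoined in (S1) are clearly balanced. Those adjoined in (S2) are admissible, and the sum of their functions $B_{\eta+\zeta}$ is $\sum_\eta D_{\eta+Z}$. Step (S3) preserves admissibility and adds $D_{\eta+Z}$ to the sum. So $Z$-standard sequences are balanced.

For the converse we first describe the odd functions that vanish outside $M$. Suppose that $c\colon X/Z\to\mathbb R$ is odd and $\sum c(\theta)D_\theta=0$. Lemma \ref{indep}, applied to $M$, gives $p\,c(\theta)=\sum_{p\theta'=\theta}c(\theta')$ for all $\theta$. Thus $p\sum|c(\theta)|\le\sum|c(\theta)|$, and $c=0$. The spaces of odd functions on $X/Z$ and on $M$ have the same dimension. Hence every odd real function on $Y$ that vanishes outside $M$ has the form $\sum c(\theta)D_\theta$ with $c$ odd.

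Now let $S$ be balanced, and use induction on $|S|$. Let $\nu(\eta)$ be the multiplicity of $\eta$ in $S$ minus that of $-\eta$. Then $\sum\nu(\eta)B_\eta$ vanishes outside $M$. By the previous paragraph and Lemma \ref{indep}, there is an odd function $c$ with
\begin{equation}\label{nu}
\nu(\eta)=c(\eta+Z)-\sum_{\theta\colon\eta\in\{p\eta'\colon\eta'\in\theta\}}c(\theta)\qquad\text{for all }\eta\in X.
\end{equation}

If $c=0$, then $S$ consists of pairs $\eta,-\eta$ and of admissible terms of order $2$. Terms of the latter kind exist only for $q=2$, and they arise from (S2) with $\eta_0=0$. So $S$ is $Z$-standard.

Suppose next that $c$ is nonzero at some element of $X/Z$ of order divisible by $p$. Choose $\theta=\eta+Z$ with $c(\theta)>0$ whose order has maximal $p$-part. By \eqref{nu}, $\nu$ takes the value $c(\theta)$ on all of $\theta$, so $S$ contains every element of $\theta$. These elements are admissible and have order divisible by $p$ modulo $Z$. Hence the elements of $p\eta+pZ$ are admissible too. Replacing $\theta$ by $p\eta+pZ$ gives a shorter balanced sequence, from which $S$ arises by (S3).

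In the remaining case $c\ne0$ is supported on cosets $\eta+Z$ with $p\nmid\ord(\eta)$. Such an $\eta$ is not admissible, so $\nu(\eta)=\nu(p\eta)=0$. Then \eqref{nu} gives $c(p\eta+Z)=c(\eta+Z)$, and also $\nu(\eta+\zeta)=c(\eta+Z)$ for every generator $\zeta$ of $Z$. Choose $\eta_0$ of order prime to $p$ with $c(\eta_0+Z)>0$. Then $S$ contains all the terms listed in (S2), and removing them gives a shorter balanced sequence.
\end{proof}

\section{Long separating atoms}\label{sec:long}

We return to the notation of the introduction, with $k\le r+1$. Put
\[
\Delta=\mathsf D^*(nG)-1,\qquad\Theta=n\Delta+rn/2 .
\]
Since $T=n\Delta+(r-s)n$, we have $\Theta=T$ for even $r$ and $\Theta=T+n/2$ for odd $r$. The group $X$ is the character group of $Y=L/(L\cap n\Z^k)$. For $Z\subseteq X$ we write $Z^\perp$ for its annihilator in $L$.

\begin{lemma}\label{perp}
Suppose that $k=r+1$ and that $Z$ is a subgroup of order $q$ of every $\langle\xi_i\rangle$. Then $Z^\perp=L\cap q\Z^k$, and $\langle G_0\rangle$ has a quotient isomorphic to $C_q^r$. In particular $q\mid n_1$.
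\end{lemma}
\begin{proof}
Let $c_i\Z$ be the set of $i$-th coordinates of relations. The subgroup $Z^\perp$ has index $q$ and contains all relations with $y_i=0$. Hence $Z^\perp=\{y\in L\colon qc_i\mid y_i\}$ for each $i$, and so $Z^\perp\subseteq q\Z^k$. Conversely, if $y\in L\cap q\Z^k$, then $c_iy\in Z^\perp$ for all $i$. The $c_i$ have no common prime factor, because $\Z^k/L\cong\langle G_0\rangle$ has rank less than $k$. Thus $y\in Z^\perp$.

Finally, $\Z^k/(L+q\Z^k)$ has order $q^r$, exponent dividing $q$, and rank at most $r$. So it is isomorphic to $C_q^r$.
\end{proof}

For $y\in L$, let $\bar y\in[0,n-1]^k$ be its residue modulo $n$, and put $\varphi(y)=\sum\lfloor y_i/n\rfloor ng_i$. The nonnegative relations congruent to $y$ modulo $n$ are the vectors $\bar y+nz$ with $z\in\N_0^k$ and $\sum z_i\,ng_i=\varphi(y)$. So the least length of such a relation is
\begin{equation}\label{lambda}
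\lambda(y)=n\sum_{i=1}^k\{\xi_i(y)\}+n\|\varphi(y)\|,
\end{equation}
where $\|\cdot\|$ refers to the subset $\{ng_1,\ldots,ng_k\}$ of $nG$.

\begin{proposition}\label{long}
Let $x$ be a separating atom over $G_0$ with $|x|>\Theta$. Then $k=r+1$, and there is a group $Z$ of prime power order $q$, contained in every $\langle\xi_i\rangle$, such that $x\notin Z^\perp$, conditions {\rm(a)} and {\rm(c)} hold, and
\begin{equation}\label{sum}
\sum_{i=1}^k\{\xi_i(y)\}=\frac r2+\Big\{\xi(y)+\frac r2\Big\}\qquad\text{for all }y\in L\setminus Z^\perp.
\end{equation}
Moreover, with $v=\ord(\xi)$, the following hold.
\begin{enumerate}
\item If $r$ is even, then $Z\subseteq\langle\xi\rangle$ and $|x|=\Theta+n/v$.
\item If $r$ is odd, then $|x|=\Theta+n/(2u)$, where $u=v$ for odd $v$, and $u=v/2\ge2$ for even $v$.
\end{enumerate}
\end{proposition}
\begin{proof}
Apply Lemma \ref{domokos}.2 to the elements $ng_i$. It shows that $L\cap n\Z^k$ is generated by nonnegative relations of length at most $n(\Delta+1)\le\Theta$. Thus $L\cap n\Z^k\subseteq L_{|x|-1}$. Choose a subgroup $M\supseteq L_{|x|-1}$ with $x\notin M$ such that $L/M$ is cyclic of prime power order $q$. Then $M=Z^\perp$ for some $Z\subseteq X$ of order $q$. Relations that are congruent modulo $n$ lie in the same coset of $M$. Therefore
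\begin{equation}\label{min}
|x|=\min\{\lambda(y)\colon y\in L\setminus M\}.
\end{equation}

Let $y\in L\setminus M$, and let $k'$ be the number of indices $i$ with $\xi_i(y)\ne0$. By \eqref{lambda} and \eqref{min},
\[
k'+\|\varphi(y)\|+\|\varphi(-y)\|=\frac{\lambda(y)+\lambda(-y)}n>\frac{2\Theta}{n}=r+2\Delta .
\]
We have $k'\le k\le r+1$, and both norms are at most $\Delta$ by Lemma \ref{kl}. Hence
\[
k'=k=r+1\quad\text{and}\quad\|\varphi(y)\|=\|\varphi(-y)\|=\Delta .
\]
The first equality shows that $Z\subseteq\langle\xi_i\rangle$ for all $i$, so $M=L\cap q\Z^k$ by Lemma \ref{perp}. The second gives (a) and (c), by the equality case of Lemma \ref{kl}.

The inequalities $\lambda(\pm y)>\Theta$ now say that $\frac r2<\sum\{\xi_i(y)\}<\frac r2+1$. This proves \eqref{sum}, and it shows that
\[
\lambda(y)=\Theta+n\{\xi(y)+r/2\}\quad\text{and}\quad\{\xi(y)+r/2\}\ne0\qquad\text{for }y\in L\setminus M.
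\]

It remains to evaluate \eqref{min}. The fibre of $\xi$ over a generator of $\xi(L)$ generates $L$, so it is not contained in $M$.

If $r$ is even, then $\ker\xi\subseteq M$, so $Z\subseteq\langle\xi\rangle$. The minimum is attained where $\xi(y)=1/v$.

If $r$ and $v$ are odd, then $\{\xi(y)+\frac12\}$ is an odd multiple of $\frac1{2v}$. It equals $\frac1{2v}$ on the fibre over the generator $\frac{v+1}{2v}$.

If $r$ is odd and $v$ is even, then the fibre over $\frac12$ lies in $M$, so $v\ne2$. The fibre over $\frac12+\frac1v$ does not lie in $M$, since otherwise the fibre over $\frac1v$ would. So the least value of $\{\xi(y)+\frac12\}$ outside $M$ is $\frac1v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:values}]
By Lemma \ref{domokos}.3 and Proposition \ref{long}, all values above $\Theta$ have the stated form. Note that $v\mid n$, and that for even $r$ the number $q>1$ divides both $v$ and $n_1$.

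Now let $r=2s$ and $v\mid n$, and let $p$ be a prime dividing $\gcd(v,n_1)$. We adapt the construction of \cite{Sc2}. Take a basis $(e_1,\ldots,e_r)$ of $G$ with $\ord(e_j)=n_j$. Put $f_j=\frac{n_j}pe_j$ for $j<s$, put $f_s=-f_1-\ldots-f_{s-1}-\frac nve_s$, and let
\[
G_0=\{e_s\}\cup\{e_{s+j}+f_j,\ e_{s+j}\colon j\in[1,s]\}.
\]
Denote the corresponding coordinates of a relation by $y_0,y_j,y_j'$. The relations are described by
\[
y_j+y_j'\equiv0\pmod{n_{s+j}},\qquad y_j\equiv y_s\pmod p,\qquad y_0\equiv y_sn/v\pmod n .
\]
So a nonnegative relation with $p\nmid y_s$ has length at least $T+n/v$. Equality holds for $y_0=n/v$, $y_j=1$, $y_j'=n_{s+j}-1$, and this relation is therefore a separating atom.

By Proposition \ref{long}, all separating atoms over $G_0$ that are longer than $T$ have the same length, and there are none over proper subsets of $G_0$. Hence $\bsep(G,V)=T+n/v$ when $G_0$ is the set of weights of $V$.
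\end{proof}

Together with the lower bound of \cite{Sc2} for odd $r$, this also gives a short proof of \eqref{formula}.

\begin{proof}[Proof of Theorem \ref{thm:inverse}]
Suppose that $A$ is a separating atom. Since $\bsep(G)>\Theta$, Proposition \ref{long} and Lemma \ref{perp} give $k=r+1$ and a group $Z$ with $x\notin q\Z^k$ that satisfies (a) and (c).

If $r$ is odd, then $|x|=\Theta+n/2$ forces $v=1$, and \eqref{sum} reads $\sum\{\xi_i(y)\}=k/2$. If $r$ is even, then $v=p_1$, so $Z=\langle\xi\rangle$, and \eqref{sum} reads $\sum\{\xi_i(y)\}+\{-\xi(y)\}=(k+1)/2$. In both cases (b) follows from Proposition \ref{std}.

Conversely, assume that $k=r+1$ and that (a)--(c) hold. By Proposition \ref{std}, $Z$ lies in every $\langle\xi_i\rangle$ and \eqref{sum} holds, with $\xi=0$ if $r$ is odd. Lemma \ref{perp} gives $Z^\perp=L\cap q\Z^k$. For $y\in L\setminus Z^\perp$ we have $\|\varphi(y)\|=\Delta$ by Lemma \ref{kl}. So $\lambda(y)=T+n$ if $r$ is odd, and $\lambda(y)=T+n\{\xi(y)\}$ if $r$ is even.

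Thus the least length of a nonnegative relation outside $Z^\perp$ is exactly $\bsep(G)$. Every nonnegative relation of this length outside $Z^\perp$ is therefore a separating atom, and such relations exist. This proves the converse and, by Lemma \ref{domokos}.3, the statement on modules.
\end{proof}

\section{On condition (c)}\label{sec:c}

In this section we assume that $k=r+1$, $t\ge1$, and that (a) and (b) hold. Put $I_j=\{i\colon ng_i=a_j\}$. By \eqref{Lambda}, condition (c) implies
\begin{equation}\label{floor}
\sum_{i\in I_j}\lfloor y_i/n\rfloor\equiv-1\pmod{m_1}\qquad\text{for }j\in[1,t]\text{ and }y\in L\setminus Z^\perp.
\end{equation}
For $t=1$ the two conditions are equivalent. No $y_i$ is divisible by $n$ here, so adding \eqref{floor} for $y$ and for $-y$ gives
\begin{equation}\label{size}
|I_j|\equiv2\pmod{m_1}.
\end{equation}
Comparing \eqref{floor} for $y$ and for $ly$, and writing $\alpha_i=\{\xi_i(y)\}$, we also obtain
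\begin{equation}\label{mult}
\sum_{i\in I_j}\lfloor l\alpha_i\rfloor\equiv l-1\pmod{m_1}\qquad\text{whenever }ly\notin Z^\perp.
\end{equation}

\begin{proposition}\label{rigid}
Suppose that $m_1>\max\{2,r+1-2t\}$, and put $a^*=\sum m_ja_j$. Then {\rm(c)} holds if and only if, after renumbering, $I_j=\{2j-1,2j\}$ for all $j\in[1,t]$ and
\begin{equation}\label{linear}
\xi_{2j-1}+\xi_{2j}=0\ \text{ for all }j,\qquad\sum_{j=1}^t\frac{y_{2j-1}+y_{2j}}n\,a_j=a^*\ \text{ for all }y\in L\setminus Z^\perp.
\end{equation}
If $q>2$, then \eqref{linear} forces $a^*=0$. If $a^*=0$, then \eqref{linear} is equivalent to
\[
\langle G_0\rangle=\langle g_1,g_3,\ldots,g_{2t-1}\rangle\oplus E\quad\text{and}\quad\langle g_1,g_3,\ldots,g_{2t-1}\rangle\cong C_{n_{r-t+1}}\oplus\ldots\oplus C_{n_r},
\]
where $E$ is generated by the differences $g_{2j}-g_{2j-1}$ and the $g_i$ with $i>2t$.
\end{proposition}
\begin{proof}
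Assume (c). By \eqref{size}, each $|I_j|-2$ is a nonnegative multiple of $m_1$. These numbers add up to at most $r+1-2t<m_1$. So we may assume that $I_j=\{2j-1,2j\}$.

Fix $j$ and $y\in L\setminus Z^\perp$. For $l\ge1$ with $ly\notin Z^\perp$ put $f(l)=\lfloor l\alpha_{2j-1}\rfloor+\lfloor l\alpha_{2j}\rfloor-l+1$. Consecutive such $l$ differ by at most $2$, and hence so do the corresponding values of $f$. These values are divisible by $m_1\ge3$ by \eqref{mult}, and $f(1)=0$. So $f=0$, and letting $l\to\infty$ gives $\alpha_{2j-1}+\alpha_{2j}=1$. As $L\setminus Z^\perp$ generates $L$, we get $\xi_{2j-1}+\xi_{2j}=0$.

Whenever this last equation holds, we have
\[
\lfloor y_{2j-1}/n\rfloor+\lfloor y_{2j}/n\rfloor=(y_{2j-1}+y_{2j})/n-1\qquad\text{for }y\in L\setminus Z^\perp.
\]
So (c) is then the same as the second part of \eqref{linear}. This proves the equivalence.

If $q>2$, we can choose $y,y'$ such that $y$, $y'$ and $y+y'$ all lie outside $Z^\perp$. Then $2a^*=a^*$, so $a^*=0$.

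If $a^*=0$, then \eqref{linear} says that $(y_{2j-1}+y_{2j})_j\in n\Lambda$ for all $y\in L$. In other words, $\sum z_jg_{2j-1}\in E$ only for $z\in n\Lambda$. The last assertion follows, because $\sum z_jg_{2j-1}=0$ for $z\in n\Lambda$, and $\Z^t/n\Lambda\cong\bigoplus_j C_{nm_j}$.
\end{proof}

The situation is different when the rank is large compared with $m_1$. Let $p$ be an odd prime and $m\nmid2p$ a prime. Consider the groups $G=C_p^{r-1}\oplus C_{pm}$ with $r\ge3$ odd, for which $n=p$, $t=1$ and $m_1=m$. Call $G_0$ \emph{symmetric} if, for every $\eta\in X$, the multiplicities of $\eta$ and $-\eta$ in $(\xi_i)_{i\in I_1}$ are congruent modulo $m$.

\begin{proposition}\label{class}
There are an odd $r\ge3$ and a non-symmetric set $G_0\subseteq C_p^{r-1}\oplus C_{pm}$ of size $r+1$ satisfying {\rm(a)--(c)} if and only if $m$ divides the relative class number $h_p^-$ of $\Q(e^{2\pi i/p})$.
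\end{proposition}
\begin{proof}
All congruences modulo $m$ are taken in $\Z[\frac1{2p}]$. By Lemma \ref{perp} we have $q=p$ and $X=Z$. If $|I_1|\equiv2\pmod m$, then \eqref{floor} can be written as
\begin{equation}\label{stick}
\sum_{i\in I_1}B(y_i/p)\equiv\frac1p\sum_{i\in I_1}y_i\pmod m\qquad\text{for all }y\in L\setminus Z^\perp.
\end{equation}
Suppose that (c) holds. Replacing $y$ by $(p+1)y$ shows that both sides of \eqref{stick} vanish. Fix $y$, and let $\mu(u)$ be the number of $i\in I_1$ with $y_i\equiv u\pmod p$. Then
\begin{equation}\label{system}
\sum_{u=1}^{(p-1)/2}\big(\mu(u)-\mu(p-u)\big)B(lu/p)\equiv0\pmod m\qquad\text{for all }l\in[1,\tfrac{p-1}2].
\end{equation}
Up to sign, the determinant of $(B(lu/p))_{l,u}$ is the product of the numbers $\frac12B_{1,\chi}$ over the odd characters $\chi$ modulo $p$. This product is $\pm h_p^-/(2p)$; see \cite{CO} or \cite[Theorem 4.17]{Wa}. So $G_0$ is symmetric if $m\nmid h_p^-$.

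If $m\mid h_p^-$, then \eqref{system} has a solution $\mu\colon[1,p-1]\to\N_0$ in which not all differences vanish modulo $m$. By adding the same number to $\mu(1)$ and $\mu(p-1)$, we can arrange that $\ell=\sum\mu(u)\equiv2\pmod m$. Put $k=2\ell$. Let $w\in\Z^k$ have each $u$ exactly $\mu(u)$ times among its first $\ell$ coordinates, and let $w_{\ell+i}=-w_i$. In the group
\[
G=\big((\Z/p\Z)^k/\langle w\rangle\big)\oplus\Z/m\Z\cong C_p^{k-2}\oplus C_{pm}
\]
take $g_i=(\eps_i,1)$ for $i\le\ell$ and $g_i=(\eps_i,0)$ for $i>\ell$. These elements are distinct. Condition (a) holds with $I_1=[1,\ell]$, and (b) holds by (S1). Both sides of \eqref{stick} vanish, so (c) holds. The set is not symmetric.
\end{proof}

For example, non-symmetric sets exist for $p=23$ and $m=3$, because $h_{23}^-=3$.

\section{The inverse problem for groups of rank two}

Throughout this section $n=n_1$, $N=n_2$, $p=p_1$ and $h=n/p$, so that $\bsep(G)=N+h$. For a basis $(e_1,e_2)$ with $\ord(e_i)=n_i$, put $K_i=e_i+\langle he_1\rangle$. Write a zero-sum sequence over $K_1\cup K_2$ as $W=W_1W_2$, with $W_i$ over $K_i$. Then $N$ divides $|W_2|$ and $h$ divides $|W_1|$. It follows that
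\begin{equation}\label{coset}
\begin{array}{c}\text{a minimal zero-sum sequence of length $N+h$}\\ \text{over $K_1\cup K_2$ has coset type.}\end{array}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:two}, parts 1 and 2]
1. The map $W\mapsto\sigma(W_1)$ is additive and does not vanish at $A$. If $\sigma(W_1)\ne0$, then $W_1$ and $W_2$ are both nonempty, so $|W|\ge N+h$. Hence $A$ is a separating atom.

2. Let $A$ be a separating atom of length $N+h$ whose support $G_0$ has at most three elements. By Theorem \ref{thm:inverse}, $k=3$ and $Z=\langle\xi\rangle$ has order $p$. By Lemma \ref{perp}, $\langle G_0\rangle\cong C_{n'}\oplus C_{N'}$ with $p\mid n'\mid n$ and $n'\mid N'\mid N$. Formula \eqref{formula} for this subgroup gives $N'+n'/p\ge N+h$, so $\langle G_0\rangle=G$. Since $(\Z/n\Z)^3/Y\cong G/nG\cong C_n^2$, the groups $Y$ and $X$ are cyclic of order $n$.

\begin{claim}\label{c1}
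Either $\xi$ is one of the $\xi_i$, or after renumbering $\xi_i=w_i\eta$, where $\eta$ generates $X$ and $(n,w)$ is as in the theorem.
\end{claim}
\begin{proof}[Proof of \ref{c1}]
Suppose that $\xi$ is not one of the $\xi_i$. As $q=p$, step (S3) splits one term into $p$ terms, each of order divisible by $p^2$.

Let $p$ be odd. The term $-\xi$ comes from (S1), or from (S2) with $\eta_0=0$, and in both cases it was adjoined together with $\xi$. So $\xi$ was split later. There are only four terms, so $p=3$ and the $\xi_i$ are $\eta,\eta+\xi,\eta+2\xi$ with $3\eta=\xi$. This gives $n=9$ and $w=(1,4,7)$.

Let $p=2$. By Proposition \ref{std}, $\xi_1\xi_2\xi_3$ is itself $Z$-standard. A $Z$-standard sequence of length $1$ is $\xi$, and one of length $2$ is a pair with sum zero. So $\xi_1\xi_2\xi_3$ arises either by splitting one term of a pair, or from a single step (S2). In the first case it is $\eta\cdot(\eta+\xi)\cdot(-2\eta)$ with $4\mid\ord(\eta)=n$, and $n\ne4$ because $-2\eta\neq\xi$. In the second case $\eta_0$ has order $7$, and the terms are $\eta,9\eta,11\eta$ with $\eta=\eta_0+\xi$ of order $14$.
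\end{proof}

If $N>n$, then $|I_1|=2$ by \eqref{size}, and we number the elements so that $I_1=\{1,2\}$.

\begin{claim}\label{c2}
If $N>n$, then $\xi_3=\xi$.
\end{claim}
\begin{proof}[Proof of \ref{c2}]
Fix $y\in L\setminus Z^\perp$, and put $\alpha_i=\{\xi_i(y)\}$ and $\alpha=\{\xi(y)\}$. For $p\nmid l$, equation \eqref{sum} applied to $y$ and $ly$ gives $\sum_i\lfloor l\alpha_i\rfloor=l-1+\lfloor l\alpha\rfloor$. By \eqref{mult}, $f(l)=\lfloor l\alpha_3\rfloor-\lfloor l\alpha\rfloor$ is divisible by $N/n\ge2$.

When $l$ passes from $jp-1$ to $jp+1$, the number $\lfloor l\alpha\rfloor$ increases by exactly $1$. So $f$ changes by at most $1$ between any two consecutive integers prime to $p$. Hence $f=f(1)=0$, and letting $l\to\infty$ gives $\alpha_3=\alpha$. The claim follows, as $L\setminus Z^\perp$ generates $L$.
\end{proof}

Suppose that $\xi$ is one of the $\xi_i$. We may then assume that $\xi_3=\xi$, $ng_1=ng_2$ and $ng_3=0$. So $\xi_1=-\xi_2$, and $\xi_2$ generates $X$. Moreover $N\mid y_1+y_2$ for all $y\in L$; for $N>n$ this follows from \eqref{floor}. A relation with $y_2\equiv1\pmod n$ now shows that $g_2=g_1+chg_3$ with $p\nmid c$. Thus $(e_1,e_2)=(g_3,g_1)$ is a basis and
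\begin{equation}\label{triple}
G_0=\{e_2,\ e_2+che_1,\ e_1\}.
\end{equation}
By \eqref{coset}, $A$ has coset type.

Otherwise $N=n$ and $L=n\Z^3+\Z w$, by \ref{c1} and \ref{c2}. The exponents of $A$ are less than $n$, so they are the least residues of $lw$ for some $l$. Since $|w|\equiv h\equiv|A|\pmod n$, we have $l\equiv1\pmod p$.

Conversely, let $g_1,g_2,g_3$ be generators of $C_n^2$ that satisfy the relation $w$. Comparing indices gives $L=n\Z^3+\Z w$, and in particular the $g_i$ are distinct. Condition (b) holds by the constructions in \ref{c1}, while (a) and (c) are void. The listed sequences have length $n+h$ by \eqref{sum}, and they are separating atoms by Theorem \ref{thm:inverse}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}, part 3]
Let $A$ be a separating atom of length $N+h$, and let $G_0=\supp(A)$. Choose a subgroup $M\supseteq L_{N+h-1}$ of prime index in $L$. Call $G_1\subseteq G_0$ \emph{essential} if $|G_1|\le3$ and $L(G_1)\not\subseteq M$. Essential sets exist by Lemma \ref{domokos}.1. Each of them carries a separating atom of length $N+h$, so it has the form \eqref{triple} by the proof of part 2.

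Fix an essential set $G_1$. The relations $(N,0,0)$, $(N-p,p,0)$ and $(0,0,n)$ lie in $M$ and generate a subgroup of index $p$ in $L(G_1)$. So they generate $M\cap L(G_1)$. Let $\Gamma=\Z^{G_0}/M$, and call the class of the basis vector indexed by $g$ the \emph{lift} of $g$. The lifts $\gamma_1,\gamma_2,\gamma_3$ of the elements in \eqref{triple} generate $\Gamma$, and we can identify
\[
\Gamma=\Z/N\Z\times\Z/p\Z\times\Z/n\Z,\qquad\gamma_1=(1,0,0),\quad\gamma_2=(1,1,0),\quad\gamma_3=(0,0,1).
\]
The nonzero elements of $L/M$ are $z_l=(0,\kappa l,lh)$ for $l\in[1,p-1]$, where $\kappa c\equiv-1\pmod p$.

From now on a bar denotes the least nonnegative residue in the relevant factor. The least number of terms $\gamma_i$ with sum $(a,b,e)$ is $\rho(a,b,e)=\bar a+\bar e$ if $\bar b\le\bar a$, and it is $\bar a+\bar e+N$ otherwise. Let $\gamma$ be the lift of some $g\in G_0$. Since $L_{N+h-1}\subseteq M$, we have
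\begin{equation}\label{star}
j+\rho(z_l-j\gamma)\ge N+h\qquad\text{for all }j\ge1\text{ and }l\in[1,p-1].
\end{equation}
Write $-\gamma=(\alpha,\beta,\omega)$ with least nonnegative residues, and put
\[
J=\{l\in[1,p-1]\colon\overline{\kappa l+\beta}\le\alpha\}.
\]
The case $j=1$ of \eqref{star} gives
\begin{equation}\label{J}
\overline{lh+\omega}\ge N+h-1-\alpha\qquad\text{for }l\in J.
\end{equation}

\begin{claim}\label{c3}
If $\alpha=0$, then $\beta=0$ and $g\in K_1$. If $\alpha\ge p-1$, then $\gamma=(1,-\beta,0)$ and $g\in K_2$. The case $1\le\alpha\le p-2$ occurs only if $N=n=p$.
\end{claim}
\begin{proof}[Proof of \ref{c3}]
We use the following fact. If $1\le\omega<h$ and $j=\lceil h/\omega\rceil$, then $(j-1)\omega\le h-1$ and $(j-2)(\omega-1)\ge0$. Hence
\begin{equation}\label{ceil}
j(\omega+1)\le2h,\quad\text{with equality only if }\omega\in\{1,h-1\}.
\end{equation}
For this $j$ we also have $\overline{(p-1)h+j\omega}=j\omega-h$.

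Let $\alpha=0$. By \eqref{J}, $J$ is empty, so $\beta=0$ and $g=-\omega e_1$. Then \eqref{star} reads $j+\overline{lh+j\omega}\ge h$. Suppose that $g\notin K_1$, that is, $\omega\not\equiv-1\pmod h$. The case $j=1$ forces $\omega\le h-2$. Also $\omega\ge2$, because $A$ is minimal and contains $e_1$. Now $j=\lceil h/\omega\rceil$ and $l=p-1$ give $j(\omega+1)\ge2h$, contrary to \eqref{ceil}.

Let $\alpha\ge p-1$, and put $a=N-\alpha\ge1$. Then $J=[1,p-1]$, and \eqref{J} forces $\omega<h$ and $a\le\omega+1$. If $\omega=0$, we are done. Otherwise $h\ge2$, and we take $j=\lceil h/\omega\rceil$. By our hypothesis on $G$, either $N\ge2n$ or $p\ge3$. So \eqref{ceil} gives $N-ja\ge N-2h\ge p-1$. Therefore
\[
j+\rho(z_{p-1}-j\gamma)=j+(N-ja)+(j\omega-h)\le N+j\omega-h<N+h,
\]
contrary to \eqref{star}.

Let $1\le\alpha\le p-2$. Then $|J|\ge\alpha$. The residues in \eqref{J} are distinct, congruent modulo $h$, and at most $n-1$. Hence $(\alpha-1)h\le n-N-h+\alpha$, which forces $h=1$ and $N=n$.
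\end{proof}

By \ref{c3} and \eqref{coset}, it remains to treat $G=C_p^2$ with $p$ odd. Here $\Gamma=\mathbb F_p^3$. Together with $\gamma_0=0$, the points $\gamma_i$ form an affine basis, and
\[
z_1=-\gamma_0-\kappa\gamma_1+\kappa\gamma_2+\gamma_3.
\]
Call the line through $\gamma_i$ and $\gamma_{i'}$ an \emph{edge} if the coefficients of $\gamma_i$ and $\gamma_{i'}$ in this expression have sum zero.

\begin{claim}\label{c4}
For every essential set, the lift of every element of $G_0$ lies on an edge.
\end{claim}
\begin{proof}[Proof of \ref{c4}]
By \ref{c3} we may assume that $\alpha$ and $\alpha'=p-1-\alpha$ are both positive. Consider the subsets
\[
U_j=\{l\colon\overline{\kappa l+j\beta}\le\overline{j\alpha}\},\qquad U_j'=\{l\colon\overline{l+j\omega}\le\overline{j\alpha'}\}
\]
of $\mathbb F_p$. If $j+\overline{j\alpha}+\overline{j\alpha'}=p$, then \eqref{star} gives $U_j\cap U_j'\subseteq\{0\}$. This applies to $j=1$, and also to $j=2$ if $\alpha\ne\alpha'$. As $|U_1|+|U_1'|=p+1$, the sets $U_1$ and $U'_1$ both contain $0$ and together cover $\mathbb F_p$. In particular $\beta\le\alpha$ and $\omega\le\alpha'$.

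Suppose that $\kappa\ne\pm1$. The conditions just found are symmetric under $(\alpha,\beta,\kappa)\leftrightarrow(\alpha',\omega,\kappa^{-1})$, so we may assume that $\alpha\le\alpha'$. Modulo $p$ we have
\[
J=U_1\setminus\{0\}=[-\omega-\alpha,-\omega-1]\quad\text{and}\quad\kappa J=[-\beta,\alpha-\beta]\setminus\{0\}.
\]
Since $\alpha<p/2$, the last set is an arithmetic progression of integers. It has $\alpha$ terms, diameter at most $\alpha$, and difference congruent to $\kappa$. So either $\alpha=1$ and $J=\{\pm\kappa^{-1}\}$ for one choice of sign, or $\alpha=2$, $\beta=1$ and $J=\{\frac12,-\frac12\}$.

If $\alpha<\alpha'$, then $J\subseteq U_2\setminus\{0\}$. So $J$ lies in the complement of $U_2'$, which is $2J+\{-1,0,1\}$. For $\alpha=1$ this gives $\kappa=\pm1$, a contradiction. For $\alpha=2$ it gives $\frac12\in[-2,2]$, which is false because $p\ge7$.

Hence $\alpha=\alpha'$. As $\kappa\neq\pm1$ excludes $p=3$, we get $p=5$ and $(\alpha,\beta,\omega)=(2,1,1)$. But then $\gamma+\gamma_1+\gamma_2+\gamma_3=0$, contrary to the minimality of $A$.

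Thus $\kappa=\pm1$. After exchanging $\gamma_1$ and $\gamma_2$ if necessary, $\kappa=1$. The intervals $U_1=[-\beta,\alpha-\beta]$ and $U_1'=[-\omega,\alpha'-\omega]$ meet only in $0$, so $(\beta,\omega)$ is $(0,\alpha')$ or $(\alpha,0)$. Accordingly, $\gamma$ lies on the edge $\gamma_1\gamma_3$ or on the edge $\gamma_0\gamma_2$.
\end{proof}

If all lifts lie on $\gamma_1\gamma_2$ or $\gamma_0\gamma_3$, then \eqref{coset} applies. Otherwise we may assume that $\kappa=1$. If all lifts lie on $\gamma_1\gamma_3$ or $\gamma_0\gamma_2$, then \eqref{coset} applies to the basis $(e_2+ce_1,e_2)$.

In the remaining case there are lifts $\gamma',\gamma''$, different from all $\gamma_i$, that lie on edges $E',E''$ with exactly one common vertex. Replace a nonzero vertex of $E''$ by $\gamma''$. The result is again a basis of $\Gamma$, so it comes from an essential set. If the replaced vertex was the common one, then $\gamma'$ now has three nonzero affine coordinates. If not, then the coefficient of $z_1$ has changed at exactly one of the two vertices of $E'$, so $E'$ is no longer an edge. Both possibilities contradict \ref{c4}.
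\end{proof}

\noindent{\it Remark.}
Part 3 does not extend to $C_n^2$ with $n=2h\ge6$. The sequence
\[
e_1^{h-2}\,(e_1+he_2)^2\,e_2^{n-1}\,(e_2+he_1)
\]
is not of coset type. It is a separating atom, because the length of every zero-sum sequence over its support is a multiple of $h$, and no such sequence has length $h$. We have not classified the extremal atoms with more than $r+1$ distinct terms for the groups excluded in part 3, or for $r\ge3$. By Lemma \ref{domokos}.3, such atoms are not needed to decide which modules attain $\bsep(G)$.

\end{document}
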